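\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\tX}{\widetilde X}
\newcommand{\pic}{\operatorname{Pic}}

\title[The geometric genera of a resolution graph]
{A short proof that the geometric genera of a resolution graph form an interval}
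\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nagy showed that the geometric genera of the normal surface singularities with a given
rational homology sphere resolution graph fill an interval of integers. He showed the same
for $h^1$ of line bundles with a given Chern class, and for $h^1$ of natural line bundles.
We give one short proof of these statements, based on an elementary transformation of a line
bundle and an explicit regluing of one chart. The proof also computes the lower ends of the
intervals, and for the geometric genus it needs no assumption on the link.
\end{abstract}

\maketitle

\section{Introduction}

The resolution graph $\cT$ of a normal surface singularity determines its topology, but in
general not its geometric genus $p_g$. Topological formulae for $p_g$ exist for particular
analytic families, such as splice quotients \cite{Ok}, or superisolated and Newton
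nondegenerate hypersurfaces with rational homology sphere link \cite{NS}. For arbitrary
analytic structures there is a topological lower bound, which goes back to Wagreich \cite{W}.
Nagy and N\'emethi \cite{NN2} proved that a generic structure attains it when the link is a
rational homology sphere. Under the same assumption, Nagy \cite{N} proved that no value
between this bound and the maximum is skipped.

We give a short proof of Nagy's theorem, valid for every graph. Below $E$ is the reduced
exceptional curve, $L$ is the lattice of integral cycles and $\chi$ is the Riemann--Roch
function.

\begin{theorem*}
For any resolution graph $\cT$ there is an integer $M$ such that the geometric genera of the
normal surface singularities with resolution graph $\cT$ are exactly the integers in
$[\,1-\min_{E\le l\in L}\chi(l),\,M\,]$.
\end{theorem*}

Our model is a classical argument on a smooth curve, cf.\ \cite{ACGH}. If a line bundle $\cF$
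has $h^0>0$ and $h^1>0$, then for general points $p,p'$ both numbers drop by exactly one when
$\cF$ is replaced by $\cF(p-p')$. One sees this by comparing the two bundles inside $\cF(p)$.
We show that the same comparison works on a non-reduced cycle, after passing to a suitable
subquotient of the bundle. This yields the two more general theorems of \cite{N}. For an
effective cycle $Z$ and a Chern class $l'\in L'$ put
\[
q(Z,l')=\chi(-l')-\min_{0\le l\le Z,\ l\in L}\chi(-l'+l).
\]

\begin{theoremA}
Fix a resolution $\tX$ with graph $\cT$, an effective cycle $Z$ and $l'\in L'$. The numbers
$h^1(Z,\cL)$, $\cL\in\pic^{l'}(Z)$, form a finite interval of integers with least element
$q(Z,l')$.
\end{theoremA}

\begin{theoremB}
Fix $\cT$, an effective cycle $Z$ and $l'=\sum_v b_vE_v\in L'$ with $b_v<0$ whenever
$E_v\le Z$. Assume that the link is a rational homology sphere, or that $l'\in L$. As $\tX$
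runs over all resolutions with graph $\cT$, the numbers $h^1(\cO_Z(l'))$ form a finite
interval of integers with least element $q(Z,l')$.
\end{theoremB}

The theorem on $p_g$ follows from Theorem B, see Corollary \ref{cor:pg}.

The only earlier proof that we know of is the one in \cite{N}. It rests on the Abel maps of
\cite{NN1}, the generic values of $h^1$ found in \cite{NN1,NN2}, the relatively generic line
bundles and analytic structures of \cite{R}, and Laufer's complete deformations \cite{La}.
These are combined through sequences of blow-ups and nested inductions. We use none of these
tools. In particular, the least values $q(Z,l')$, which are due to \cite{NN1,NN2}, are
reproved here. Besides Riemann--Roch we quote only Grauert's contraction and semicontinuity
theorems and, to pass from a large cycle to $\tX$, Grauert--Riemenschneider vanishing.

Several ideas do come from those papers. From \cite{N} we take the reduction to a bundle
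without fixed components on its cohomological cycle, the use of a sum of cohomology numbers
to force termination, and the deduction of the statement on $p_g$ from Theorem B. The
divisors $y+tx^{n-1}=0$ used below occur in \cite{NN2} in the computation of the tangent map
of the Abel map, and that paper also moves natural line bundles by a one-parameter regluing
of the resolution. The simplification comes from three points:
\begin{itemize}
\item twisting by these divisors lowers $h^1$ of a suitable subquotient by \emph{exactly} one;
\item a regluing by a fractional power of the twisting cocycle realizes this twist
\emph{exactly}, so no genericity or deformation theory is needed;
\item one extremal argument, common to both theorems, replaces the inductions.
\end{itemize}

Section \ref{s:prel} fixes the notation. Section \ref{s:lemma} contains the key lemma, and
Section \ref{s:common} the extremal argument. Theorem A is proved in Section \ref{s:A}.
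Theorem B and its corollary on the geometric genus are proved in Section \ref{s:B}.

\section{Preliminaries}\label{s:prel}

\subsection{The resolution}
Let $\cT$ be the dual graph of a good resolution of a normal surface singularity, decorated
with self-intersection numbers and genera. It is connected and negative definite. A
\emph{resolution with graph $\cT$} is a smooth complex surface $\tX$ containing a compact
simple normal crossing curve $E=\sum_vE_v$ with dual graph $\cT$. We regard $\tX$ as a germ
along $E$. The name is justified by Grauert's contraction theorem \cite{G62}: a connected
compact curve with negative definite intersection matrix contracts to a normal point.

\subsection{Topological invariants}
The lattice $L$ is freely generated by the $E_v$ and is partially ordered coefficientwise.
Its dual with respect to the intersection form is $L'\subset L\otimes\Q$. A \emph{cycle} is
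an element $C=\sum_v C_vE_v$ of $L$. An effective cycle is also viewed as a complex subspace
of $\tX$, and all sheaves on the zero cycle are zero.

Define $Z_K\in L'$ by $(Z_K,E_v)=E_v^2+2-2g(E_v)$, and put $\chi(l')=-(l',l'-Z_K)/2$. Let
$\pic^{l'}(C)$ be the set of line bundles on $C$ that have degree $(l',E_v)$ on each
$E_v\le C$. For such a bundle $\cF$, Riemann--Roch gives
\begin{equation}\label{eq:RR}
\chi(\cF):=h^0(\cF)-h^1(\cF)=\chi(C)+(l',C)=\chi(-l'+C)-\chi(-l').
\end{equation}

\subsection{Analytic invariants}\label{ss:an}
For $l'\in L'$ let $d\ge1$ be minimal with $dl'\in L$. The \emph{natural line bundle}
$\cO_{\tX}(l')$ is the unique line bundle $\cN$ with $\cN^{d}\cong\cO_{\tX}(dl')$, and
$\cO_Z(l')$ is its restriction to $Z$. This makes sense for any graph if $l'\in L$. It makes
sense for any $l'$ if the link is a rational homology sphere, since then $\pic(\tX)$ is an
extension of $L'$ by the vector space $H^1(\cO_{\tX})$.

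The geometric genus is $p_g=h^1(\cO_{\tX})$, where $\tX$ is taken over a small contractible
Stein neighbourhood of the singular point. The Grauert--Riemenschneider vanishing theorem
\cite[Theorem 6.4.3]{Nem} states that $H^1(\tX,\mathcal M)=0$ for a line bundle $\mathcal M$
with $\deg\mathcal M|_{E_v}\ge-(Z_K,E_v)$ for all $v$. Applied to $\cL(-Z)$, where $\cL$ is a
line bundle on $\tX$ with Chern class $l'$ and $Z\ge0$, it gives
\begin{equation}\label{eq:large}
h^1(\tX,\cL)=h^1(Z,\cL)\qquad\text{if }(Z,E_v)\le(l'+Z_K,E_v)\text{ for all }v.
\end{equation}
The condition on $Z$ does not depend on the analytic structure. It holds for all large
multiples of a cycle $Z_0\ge E$ with $(Z_0,E_v)<0$ for all $v$.

\subsection{Families}\label{ss:fam}
Fix $Z$ and $l'$. A \emph{pair} $(\tX,\cL)$ consists of a resolution with graph $\cT$ and a
bundle $\cL\in\pic^{l'}(Z)$. A \emph{family} of pairs $(\tX_t,\cL_t)$ over a small disc
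$\Delta\ni0$ is given by a complex threefold over $\Delta$ with fibres $\tX_t$, and by a line
bundle on its divisor $\sum_vZ_v(E_v\times\Delta)$. Here the threefold is required to contain
$E\times\Delta$ and to be, together with this divisor, locally a product over $\Delta$. Each
cycle $0\le C\le Z$ then forms a proper flat family. By Grauert's semicontinuity theorem
\cite{G60}, for any line bundle on such a family, $h^1$ on the fibres near $t=0$ is at most
$h^1$ on the central fibre.

\section{Lowering $h^1$ by one}\label{s:lemma}

Let $p\in E_v$ be a smooth point of $E$. Fix coordinates $(x,y)$ centred at $p$, defined near
the closed bidisc $\{|x|\le1,\ |y|\le2\}$, in which $E=\{x=0\}$. For an integer $n\ge1$ and
$|t|<1$ put
\[
g_t=1+\frac{t\,x^{n-1}}{y}.
\]
Let $\cF$ be a line bundle on an effective cycle. Its \emph{twist of order $n$ at $p$} is the
sheaf $\cF[t]$ of meromorphic sections of $\cF$ which equals $g_t\cF$ over the disc
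$\{x=0,\ |y|<2\}$, and equals $\cF$ outside $\{x=0,\ |y|\le1\}$. In other words
\[
\cF[t]=\cF(D_0-D_t),\qquad D_t=\{y+tx^{n-1}=0\}.
\]
Each $D_t$ meets $E$ transversally at one point of $E_v$. Hence the $\cF[t]$ form a
holomorphic family of line bundles with the same degrees as $\cF[0]=\cF$.

\begin{lemma}\label{lem:drop}
Let $\cF$ be a line bundle on an effective cycle $C$, and let $n=C_v\ge1$. Assume that
\[
h^0(C-E_v,\cF(-E_v))<h^0(C,\cF)\qquad\text{and}\qquad h^1(C-E_v,\cF)<h^1(C,\cF).
\]
Then there is a point $p\in E_v$ at which the twist of order $n$ satisfies
$h^1(\cF[t])=h^1(\cF)-1$ for all small $t\ne0$.
\end{lemma}

\begin{proof}
By the first inequality, some $s\in H^0(\cF)$ does not vanish identically on $E_v$. The kernel
$\cK$ of $\cF\to\cF|_{C-E_v}$ is a line bundle on $E_v$, equal to $x^{n-1}\cF$ in coordinates
as above. By the second inequality, the map $H^1(\cK)\to H^1(\cF)$ is nonzero.

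Choose distinct points $p_1,\dots,p_N\in E_v$, smooth on $E$ and with $s(p_i)\ne0$, so many
that $H^1(\cK(p_1+\dots+p_N))=0$. Then the images of the connecting maps
$H^0(\cK(p_i)/\cK)\to H^1(\cK)$ span $H^1(\cK)$. So for one of these points, say $p$, the
composite $H^0(\cK(p)/\cK)\to H^1(\cK)\to H^1(\cF)$ is nonzero. This composite is the
connecting map of
\[
0\to\cF\to\cG\to\cK(p)/\cK\to0,\qquad \cG:=\cF+\cK(p),
\]
where the sum is taken among the meromorphic sections of $\cF$. Since $\cK(p)/\cK$ has length
one,
\[
h^0(\cG)=h^0(\cF)\qquad\text{and}\qquad\chi(\cG)=\chi(\cF)+1 .
\]

Over the disc around $p$ we have $\cG=\cF+(x^{n-1}/y)\cF$. Therefore
\[
\cG=\cF+\cF[t]\qquad\text{for }t\ne0 .
\]
The quotient $\cG/\cF[t]$ is supported in the finite set $E\cap(D_0\cup D_t)$, and its length
is $\chi(\cG)-\chi(\cF[t])=1$. For small $t$ the section $s$ generates $\cF$ at the points of
this set, so its image generates $\cG/\cF[t]$. Thus $H^0(\cG)\to H^0(\cG/\cF[t])\cong\C$ is
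onto, and $h^0(\cF[t])=h^0(\cG)-1=h^0(\cF)-1$. As $\chi(\cF[t])=\chi(\cF)$, the lemma follows.
\end{proof}

\section{The common part of the proofs of Theorem A and Theorem B}\label{s:common}

Fix $Z$ and $l'$. For a pair $(\tX,\cL)$ and cycles $0\le A\le B\le Z$ consider the
subquotient
\[
\cL_{A,B}=\ker(\cL|_B\to\cL|_A)=\cL(-A)|_{B-A}.
\]
It is a line bundle on $B-A$. We say that a collection $\cP$ of pairs \emph{admits twists} if
the following holds. Let $(\tX,\cL)\in\cP$, let $0\le A\le B\le Z$ and $E_v\le B-A$, and let
$p\in E_v$ be a smooth point of $E$. Then there is a family $(\tX_t,\cL_t)$ of members of
$\cP$, equal to $(\tX,\cL)$ at $t=0$, such that
\begin{equation}\label{eq:twist}
h^1\big((\cL_t)_{A,B}\big)=h^1\big(\cL_{A,B}[t]\big),
\end{equation}
where the twist is taken at $p$ and has order $B_v-A_v$.

\begin{prop}\label{prop:interval}
If a nonempty collection $\cP$ admits twists, then the values of $h^1(Z,\cL)$ on $\cP$ form a
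finite interval of integers with least element $q=q(Z,l')$.
\end{prop}

\begin{proof}
A maximal chain of cycles from $0$ to $Z$ filters $\cL$ by line bundles on the curves $E_v$,
whose degrees do not depend on the pair. So the values are bounded above.

For any pair put
\begin{equation}\label{eq:m}
m(A,B)=h^0(\cL_{A,B})-\chi(\cL|_B)=h^1(\cL_{A,B})-\chi(\cL|_A).
\end{equation}
The two expressions agree by additivity of $\chi$. Increasing $A$ replaces $\cL_{A,B}$ by a
subsheaf, which does not increase $h^0$. Decreasing $B$ replaces it by a quotient, which on a
curve does not increase $h^1$. Hence
\begin{equation}\label{eq:bound}
m(A,B)\le m(0,Z)=h^1(Z,\cL).
\end{equation}
By \eqref{eq:RR} we have $\max_Am(A,A)=q$. So $h^1(Z,\cL)\ge q$ for every pair.

Let $r\ge q$ be an integer such that $h^1(Z,\cL)\ge r$ for some member of $\cP$. Among these
members choose one which minimizes
\[
S=\sum_{0\le A\le B\le Z}h^1(\cL_{A,B}),
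\]
and put $k=h^1(Z,\cL)$. It remains to show that $k=r$. Suppose that $k>r$.

Choose $A\le B$ with $m(A,B)=k$ and with $C=B-A$ minimal. Since $k>q$, we have $C\ne0$. Pick
$E_v\le C$. By minimality and \eqref{eq:bound},
\[
m(A+E_v,B)<m(A,B)\qquad\text{and}\qquad m(A,B-E_v)<m(A,B).
\]
By \eqref{eq:m} these are the two hypotheses of Lemma \ref{lem:drop} for $\cF=\cL_{A,B}$.
Take the point $p$ given by the lemma, and a family in $\cP$ satisfying \eqref{eq:twist}. For
small $t\ne0$ the term of $S$ indexed by $(A,B)$ drops by exactly one, and by semicontinuity
no term increases. So $S$ decreases. On the other hand $m(A,B)$ becomes $k-1$, so
\eqref{eq:bound} gives $h^1(Z,\cL_t)\ge k-1\ge r$. This contradicts the choice of the pair.
\end{proof}

\section{The values of $h^1$ of line bundles on a fixed resolution}\label{s:A}

\begin{proof}[Proof of Theorem A]
Let $\cP$ consist of the pairs $(\tX,\cL)$ with $\tX$ the given resolution and
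$\cL\in\pic^{l'}(Z)$ arbitrary. Twisting preserves $\pic^{l'}(Z)$, and
$(\cL[t])_{A,B}=\cL_{A,B}[t]$ for twists of the same order at the same point. So the families
$(\tX,\cL[t])$ show that $\cP$ admits twists, and Proposition \ref{prop:interval} applies.
\end{proof}

\begin{remark}
For $Z\ge E$ every element of $\pic^{l'}(Z)$ extends to $\tX$, by the exponential sequences
and the surjectivity of $H^1(\cO_{\tX})\to H^1(\cO_Z)$. Hence, by \eqref{eq:large}, the numbers
$h^1(\tX,\cL)$ for line bundles $\cL$ on $\tX$ with Chern class $l'$ form an interval too.
\end{remark}

\section{The values of $h^1$ of natural line bundles}\label{s:B}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{prop:interval} it suffices to show that the collection of all pairs
$(\tX,\cO_Z(l'))$ admits twists. Fix $\tX$, $A$, $B$ and $p\in E_v$ as in the definition, and
write $\cN=\cO_{\tX}(l')$ and $\cL=\cN|_Z$. Put
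\[
a=A_v,\qquad n=B_v-A_v,\qquad c=a-b_v .
\]
Since $E_v\le Z$ we have $b_v<0$, hence $c\ne0$. This is the only use of the sign condition.
Let $x$, $y$ and $g_t$ be as in Section \ref{s:lemma}.

\smallskip
\emph{The surface.} Put
\begin{gather*}
U=\tX\setminus\big(\{|x|\le1,\ |y|\le1\}\cup\{|x|=1,\ |y|\le2\}\big),\\
W=\{|x|<1,\ 1<|y|<2\}\subset U,\qquad V=\{(\xi,y)\in\C^2:\ |y|<2\}.
\end{gather*}
On $W$ we have $|g_t-1|\le|t|<1$, so the principal branch of the logarithm defines all powers
of $g_t$ there. Let $\tX_t$ be obtained by gluing $U$ to $V$ along the map
\begin{equation}\label{eq:glue}
W\to V,\qquad(x,y)\mapsto(\xi,y)=\big(x\,g_t^{1/c},\,y\big).
\end{equation}
As $t\to0$, the derivative $\partial\xi/\partial x$ tends to $1$ uniformly on $W$. Since the
disc $|x|<1$ is convex, \eqref{eq:glue} is an open embedding for small $t$. It preserves $y$,
and the boundary of $W$ in $U$ lies in $\{|y|=2\}$. So its graph is closed in $U\times V$, and
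$\tX_t$ is Hausdorff.

The gluing is the identity on $\{x=0\}$, so $E\cap U$ and $\{\xi=0\}$ form a copy of $E$ in
$\tX_t$. The same gluing with $t$ as a variable gives a threefold as in \S\ref{ss:fam}, and
$\tX_0=\tX$ as germs along $E$. The self-intersection numbers are degrees of continuously
varying line bundles, so they are constant. Thus each $\tX_t$ is a resolution with graph $\cT$.

\smallskip
\emph{The natural line bundle.} With $d$ as in \S\ref{ss:an}, the bundle $\cN^d$ has a
meromorphic section $\sigma$ with divisor $dl'$. On the open bidisc $\cN$ is trivial and every
unit has a $d$-th root. So $\cN$ has a frame $e$ there with $\sigma=x^{db_v}e^d$. Define
$\cN_t$ on $\tX_t$ by gluing $\cN|_U$ to the trivial bundle $\cO_V\,e'$ via
\[
e'=g_t^{-b_v/c}\,e\qquad\text{on }W.
\]
Then $\sigma=\xi^{db_v}(e')^d$ on $W$. Hence $\sigma|_U$ extends to a meromorphic section of
$\cN_t^d$ with divisor $dl'$, which shows that $\cN_t=\cO_{\tX_t}(l')$. With $\cL_t=\cN_t|_Z$
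we obtain a family of pairs in our collection, starting at $(\tX,\cL)$.

\smallskip
\emph{The subquotient.} By \eqref{eq:glue} we have $\xi\equiv x\pmod{x^n}$. So on the cycle
$B-A$ the gluing does not depend on $t$, and this cycle is the same complex space in $\tX_t$
as in $\tX$. The bundle $\cN_t(-A)$ equals $\cN(-A)$ on $U$. On $V$ it has the frame
$\xi^ae'$, and on $W$
\[
\xi^ae'=g_t^{(a-b_v)/c}\,x^ae=g_t\cdot x^ae .
\]
Since $x^ae$ is a frame of $\cN(-A)$ on the whole open bidisc, restriction to $B-A$ gives
$(\cL_t)_{A,B}\cong\cL_{A,B}[t]$. This proves \eqref{eq:twist}.
\end{proof}

\begin{cor}\label{cor:pg}
Let $\cT$ be any resolution graph, and let $\tX$ run over the resolutions with graph $\cT$.
\begin{enumerate}
\item Let $Z>0$ be a cycle whose reduced support $R$ has $\nu$ connected components. The
numbers $h^1(\cO_Z)$ form a finite interval of integers with least element
$\nu-\min_{R\le l\le Z}\chi(l)$.
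\item The geometric genera form a finite interval of integers with least element
$1-\min_{E\le l\in L}\chi(l)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Sections of $\cO_R$ are locally constant, so $H^0(\cO_Z)\to H^0(\cO_R)=\C^\nu$ is onto.
The sequence $0\to\cO_{Z-R}(-R)\to\cO_Z\to\cO_R\to0$ therefore gives
\[
h^1(\cO_Z)=\nu-\chi(R)+h^1(\cO_{Z-R}(-R)).
\]
Apply Theorem B to the cycle $Z-R$ and the integral class $l'=-R$. The last term runs over a
finite interval with least element $\chi(R)-\min_{R\le l\le Z}\chi(l)$, and (1) follows.

(2) The quadratic part of $\chi$ is positive definite, so $\chi$ attains its minimum on
$\{l\in L: l\ge E\}$ at some cycle $l_0$. Choose $Z\ge l_0$ satisfying the condition in
\eqref{eq:large} with $l'=0$. Then $p_g=h^1(\cO_Z)$ for every $\tX$, and (1) applies with
$R=E$ and $\nu=1$.
\end{proof}

\end{document}
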